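\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,tikz,hyperref}
\tikzset{int/.style={circle,draw,fill,inner sep=1.2pt}}

\newcommand{\LT}{\mathcal{L}\mathit{ieb}^{\triangle}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\YB}{\mathcal{YB}}
\newcommand{\wh}{\circlearrowleft}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Xa}{X^{\mathsf{an}}}
\newcommand{\Xc}{X^{\mathsf{cl}}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\mathsf{ad}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
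\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title{Wheels and the classical Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the homology of the wheeled envelope of the minimal model of triangular Lie bialgebras, in all genera and in every biarity other than $(0,0)$. The proof extends the rerooting of dioperadic trees to graphs with traces: a graph is explored starting from its legs, and the wheels are cut open as they are reached.

The results are as follows. (1) The wheeled envelope is a resolution as soon as there is at least one leg. (2) The dimensions of all spaces of operations with traces are given by an explicit series. (3) Without legs the statement fails, and the extra homology grows factorially with the genus. (4) In a stable range, the higher syzygies of the Yang--Baxter equation for $N\times N$ matrices are generated by the invariant ones.
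\end{abstract}

{\small\tableofcontents}

\setcounter{section}{-1}
\renewcommand{\theequation}{\Alph{equation}}
\section{Introduction}

\subsection{Motivation}
A dioperad records the operations that can be assembled along trees. On a finite-dimensional vector space one can also take traces. The resulting operations are drawn as graphs of arbitrary genus with directed cycles, and they form the \emph{wheeled envelope} of the dioperad~\cite{MMS}. Khoroshkin~\cite{Kh1} developed Gr\"obner bases for dioperads as a first step towards the homology and the enumeration of such envelopes.

Passing from trees to wheels usually destroys a resolution. This happens for associative and commutative algebras~\cite{MMS} and for odd Lie bialgebras~\cite{Me1}. For quadratic Poisson structures, wheeled Koszulness is raised as a problem in~\cite{Kh2}. The positive results known to us, such as Merkulov's theorem for $\Lie$~\cite{Me1}, concern operads, where a connected graph has genus at most one.

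In this paper we treat the dioperad $\LT$ of triangular Lie bialgebras, that is, of Lie algebras with a skew-symmetric solution of the classical Yang--Baxter equation (CYBE). Here a connected graph can contain any number of wheels, tied together by $r$-matrices. A quasi-free model $\cQ$ of $\LT$ was proposed by Merkulov~\cite{Me2}; its representations are the $r_\infty$-matrices of Bashkirov and Voronov~\cite{BV}. Khoroshkin~\cite{Kh1} proved that $\cQ$ is a resolution in genus zero. We determine exactly in which biarities it remains a resolution once traces are allowed.

\subsection{Main Results}
The superscript $\wh$ denotes the wheeled envelope, and $(m,n)$ stands for $m$ inputs and $n$ outputs.

\begin{theorem}[see Corollary~\ref{cor::main}]
\label{thm::A}
For every $(m,n)\neq(0,0)$ the projection
\[
\cQ^{\wh}(m,n)\longrightarrow(\LT)^{\wh}(m,n)
\]
is a quasi-isomorphism.
\end{theorem}

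We can therefore count operations with traces. Let $\lambda$ be a partition with $c_j$ parts equal to $j$, and fix a permutation of cycle type $\lambda$. Put $P_\lambda(q):=\sum_\pi q^{|\lambda|-\#\pi}$, where $\pi$ runs over the set partitions without singletons that this permutation preserves, and $\#\pi$ is the number of blocks. With $\mu$ the M\"obius function, put
\[
\Xi(x,y;q):=\sum_{\lambda}\frac{(-1)^{c_1+c_2+\dots}\,P_\lambda(q)}{(1-x)^{1+y+c_1}}\prod_{j\geq1}\binom{c_j+y\mu(j)/j}{c_j}.
\]
The coefficient of each power of $q$ is a finite sum.

\begin{theorem}[see \S\ref{sec::Hilbert}]
\label{thm::B}
If $q$ counts the number of $r$-matrices, then
\[
\sum_{(m,n)\neq(0,0)}\dim_q(\LT)^{\wh}(m,n)\,\frac{x^m}{m!}\frac{y^n}{n!}=\log\frac{\Xi(x,y;q)}{\Xi(0,0;q)}.
\]
\end{theorem}

The exception in Theorem~\ref{thm::A} is necessary.

\begin{theorem}[see \S\ref{sec::scalars}]
\label{thm::C}
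For every $g\geq3$ there is a linear map from the genus $g$ part of $(\LT)^{\wh}(0,0)$ to the genus $g+1$ part of $H_1(\cQ^{\wh}(0,0))$ with one-dimensional kernel. For all large $g$, the genus $g$ part of $H_{>0}(\cQ^{\wh}(0,0))$ has dimension at least $(g-4)!/3$.
\end{theorem}

Finally, let $\cO_N$ be the coordinate ring of the scheme of solutions $r\in\Lambda^2\mathfrak{gl}_N$ of the CYBE. Let $A_N$ be the Chevalley--Eilenberg algebra of the Schouten algebra $\Lambda^{\geq2}\mathfrak{gl}_N$. It is a free dg algebra with $H_0(A_N)=\cO_N$, and it carries a weight grading that extends the degree in $r$.

\begin{theorem}[see \S\ref{sec::matrices}]
\label{thm::D}
The multiplication map
\[
H_\bullet(A_N)^{GL_N}\otimes_{\cO_N^{GL_N}}\cO_N\longrightarrow H_\bullet(A_N)
\]
is an isomorphism in all weights $k\leq N/4$.
\end{theorem}

The main new ingredient is the following observation. A wheel has no preferred starting point, so its monomials cannot be ordered as in Gr\"obner theory. Suppose, however, that part of the graph has already been explored. We show that, up to quasi-isomorphism, the rest is attached to it by ordinary $r$-matrices only. The free ends of these $r$-matrices then cut the neighbouring wheels open, and the process continues.

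Two questions are not settled here. We do not compute the homology in biarity $(0,0)$ completely, and our method does not apply to the wheeled envelope of general Lie bialgebras.

\subsection{Structure of the paper}
Section~\ref{sec::recollection} recalls wheeled envelopes and the model $\cQ$. In Section~\ref{sec::stars} we replace wheeled graphs by diagrams drawn on lines and circles. Section~\ref{sec::vanishing} proves Theorem~\ref{thm::A}. Section~\ref{sec::applications} contains the Hilbert series, the graphs without legs, and the matrix solutions of the CYBE.

\renewcommand{\theequation}{\thesection.\arabic{equation}}

\section{Wheeled envelopes -- recollection}
\label{sec::recollection}
We work over a field $\Bbbk$ of characteristic zero. Differentials have degree $-1$.

\begin{definition}
The \emph{wheeled envelope} $\mathcal P^{\wh}$ of a (dg) dioperad $\mathcal P$ is the wheeled properad with the same generators and relations.
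\end{definition}

Thus $\mathcal P^{\wh}(m,n)$ is spanned by connected directed graphs with $m$ numbered inputs and $n$ numbered outputs, whose vertices are decorated by generators. Directed cycles, called \emph{wheels}, are allowed. We discard the circle without vertices. The \emph{genus} of a graph is its first Betti number.

\begin{theorem}[Merkulov~\cite{Me1}, see also~\cite{MMS}]
\label{thm::Lie}
The projection $(\Lie_\infty)^{\wh}\to\Lie^{\wh}$ is a quasi-isomorphism.
\end{theorem}

Here $\Lie^{\wh}(m,1)=\Lie(m)$. The space $\Lie^{\wh}(m,0)$ has the basis $\mathrm{tr}(\ad_{x_{i_1}}\cdots\ad_{x_{i_m}})$, indexed by the cyclic orders on the inputs.

The dioperad $\LT$ is generated by a Lie bracket and a skew-symmetric element $r$ of biarity $(0,2)$, subject to
\[
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0.
\]
The dg dioperad $\cQ$ is freely generated by skew-symmetric elements
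\[
\ell_m\in\cQ(m,1)\ \text{ of degree }m-2,\qquad r_n\in\cQ(0,n)\ \text{ of degree }n-2,\qquad m,n\geq2.
\]
Its differential says that the $\ell_m$ form an $L_\infty$-algebra and that $\mathbf r=\sum r_n$ is a Maurer--Cartan element for the higher Schouten brackets~\cite{BV,Me2,Kh1}. We need only the following properties.
\begin{enumerate}[label=(Q\arabic*),itemsep=0pt,topsep=2pt]
\item The $\ell_m$ generate the dg operad $\Lie_\infty$.
\item $dr_n$ is a sum of trees with a single vertex $\ell_j$, $j\geq2$, each input of which is attached to its own $r$-vertex.
\item The terms with $j=2$ give $d\mathbf r=\frac12[\mathbf r,\mathbf r]$ for the Schouten bracket, up to a normalization of signs that we fix by~\eqref{eq::d} below.
\end{enumerate}
In particular, $H_0(\cQ^{\wh})=(\LT)^{\wh}$.

Give $r_n$ \emph{weight} $n-1$ and $\ell_m$ weight $0$. The differential preserves the weight. Counting edges shows that a connected graph of weight $k$ with $n$ outputs has genus $k+1-n$. For fixed weight and biarity the complex is finite-dimensional, so all filtrations used below are finite in each weight.

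\section{From {\it wheeled graphs} to {\it star diagrams}}
\label{sec::stars}

\subsection{The complex of star diagrams}

\begin{definition}
A \emph{star diagram} of type $(m,t)$ consists of
\begin{itemize}[itemsep=0pt,topsep=0pt]
\item $t$ numbered oriented intervals, called \emph{lines}, and finitely many unnumbered oriented \emph{circles};
\item $m$ numbered points on them, called \emph{marks}, and a finite set of further points, called \emph{pins}, with at least one point on each circle;
\item a partition of the pins into blocks of size at least two, called \emph{stars}.
\end{itemize}
A star with two pins is a \emph{chord}. An \emph{orientation} is an ordering $p_1\wedge\dots\wedge p_N$ of the pins up to even permutations.
\end{definition}

Let $X(m,t)$ be the span of the isomorphism classes of oriented diagrams, where reversing the orientation changes the sign. A diagram with an automorphism that is odd on pins is therefore zero. A star $\sigma$ has weight $|\sigma|-1$ and degree $|\sigma|-2$.

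The differential \emph{splits} a star at one of its pins. Choose a pin $p$ of a star $\sigma$ and an ordered decomposition $\sigma\setminus p=I\sqcup J$ into non-empty parts. Replace $p$ by two consecutive pins $p',p''$, and replace $\sigma$ by $I\cup p'$ and $J\cup p''$:
\[
\begin{tikzpicture}[scale=0.55,baseline=3ex]
\draw[->,thick] (-1.6,0)--(1.6,0);
\node[int] (s) at (0,1.1){};
\draw (0,0)--(s)--(-0.9,2) (s)--(-0.3,2) (s)--(0.3,2) (s)--(0.9,2);
\node at (0,-0.5){$\scriptstyle p$};
\end{tikzpicture}
\quad\longmapsto\quad\sum_{I,J}\
\begin{tikzpicture}[scale=0.55,baseline=3ex]
\draw[->,thick] (-2,0)--(2,0);
\node[int] (a) at (-0.8,1.1){};
\node[int] (b) at (0.8,1.1){};
\draw (-0.5,0)--(a)--(-1.2,2) (a)--(-0.5,2) (0.5,0)--(b)--(0.5,2) (b)--(1.2,2);
\node at (-0.85,2.4){$\scriptstyle I$};
\node at (0.85,2.4){$\scriptstyle J$};
\node at (-0.5,-0.5){$\scriptstyle p'$};
\node at (0.5,-0.5){$\scriptstyle p''$};
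\end{tikzpicture}
\]
If $D_{p;I,J}$ denotes the resulting diagram, then
\begin{equation}
\label{eq::d}
d(D,\ p\wedge o):=\sum_{p}\sum_{I,J}\bigl(D_{p;I,J},\ p'\wedge p''\wedge o\bigr),
\end{equation}
where in each term the orientation of $D$ is written with $p$ in front. Each diagram obtained by two splittings occurs twice with opposite signs, so $d^2=0$. Exchanging $I$ and $J$ produces the commutator of the two new pins. For a star with three pins, \eqref{eq::d} is the six-term expression in the CYBE.

\begin{notation}
The \emph{components} of a diagram are those of the space obtained by collapsing every star to a point. A component is \emph{closed} if it contains no line and no mark. A diagram is \emph{anchored} if it has no closed components. Anchored diagrams span $\Xa(m,t)$, and connected closed diagrams span $\Xc$.
\end{notation}

The differential preserves the components, the weight and the number of circles. In particular,
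\begin{equation}
\label{eq::factor}
X(m,t)=\Xa(m,t)\otimes\mathrm{Sym}(\Xc).
\end{equation}

\subsection{The pictorial dictionary}

\begin{proposition}
\label{prp::dictionary}
For $(m,n)\neq(0,0)$ the complex $\cQ^{\wh}(m,n)$ is quasi-isomorphic to a direct summand of $\Xa(m,n)$. The complex $\cQ^{\wh}(0,0)$ is quasi-isomorphic to $\Xc$.
\end{proposition}

\begin{proof}
\textbf{First}, let $\cR$ be the quotient of $\cQ$ by the dg ideal generated by the $\ell_j$ with $j\geq3$. Remove the $r$-vertices from a graph. Each $\ell_j$ has a single output, so what remains is one rooted tree for each output, possibly a bare edge, together with several wheels with trees growing on them.

Filter by the total number of outputs of the $r$-vertices. By (Q2), the differential of $r_n$ increases this number. Hence the associated graded differential acts only on the trees and the wheels. By Theorem~\ref{thm::Lie}, the K\"unneth formula and the exactness of coinvariants, $\cQ^{\wh}\to\cR^{\wh}$ is a quasi-isomorphism.

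\textbf{Second}, a wheel of $\Lie^{\wh}$ is a cyclic word, which we draw on a circle. A Lie tree is a linear combination of associative words, which we draw on a line. The inputs of the graph become marks, and each $r_n$ becomes a star with $n$ pins. The orientation records both the skew-symmetry of $r_n$ and its parity. In both kinds of words, substituting $[a,b]$ for a letter gives $ab-ba$. So (Q3) turns into~\eqref{eq::d}. This identifies $\cR^{\wh}(m,n)$ with the span of the connected diagrams in $X(m,n)$ that have a Lie element on every line. In particular, $\cR^{\wh}(0,0)=\Xc$.

\textbf{Third}, symmetrization identifies a free associative algebra with the symmetric algebra of the free Lie algebra. This identification is compatible with substituting Lie words for letters. Therefore the projection onto Lie elements on a given line commutes with $d$. It does not change the components of a diagram. Finally, a connected diagram of type $(m,n)\neq(0,0)$ is anchored.
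\end{proof}

\section{Rerooting in higher genus}
\label{sec::vanishing}

\subsection{Diagrams on lines, with coefficients}
In this subsection and the next, $\Gamma$ is a diagram on $t$ lines with no circles and no marks. The pins divide the lines into \emph{arcs}. Write $p^-$ and $p^+$ for the arcs just before and just after a pin $p$, and define
\[
\partial:\Bbbk^{\mathsf{stars}(\Gamma)}\to\Bbbk^{\mathsf{arcs}(\Gamma)},\qquad
\partial\sigma:=\sum_{p\in\sigma}(p^--p^+),\qquad E(\Gamma):=\operatorname{coker}\partial .
\]

\begin{lemma}
\label{lem::E}
The map $\partial$ is injective. If $\Gamma'$ is obtained from $\Gamma$ by a splitting, then the inclusion of the sets of arcs induces an isomorphism $E(\Gamma)\to E(\Gamma')$.
\end{lemma}

\begin{proof}
Suppose $\partial(\sum a_\sigma\sigma)=0$. The first arc of a line shows that $a_\sigma=0$ for the star of the first pin. The next arc shows the same for the second pin, and so on.

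A splitting of $\sigma$ into $\sigma',\sigma''$ creates one new arc $e$, between $p'$ and $p''$. We have $\partial\sigma'+\partial\sigma''=\partial\sigma$, and $e$ occurs in $\partial\sigma'$ with coefficient $-1$. So the one new relation eliminates the one new generator.
\end{proof}

For $N\geq0$ put
\[
K_N:=\bigoplus_\Gamma\ \Gamma\otimes E(\Gamma)^{\otimes N}.
\]
Recording the arc on which each mark lies defines a surjection from the circle-free part of $X(N,t)$ onto $K_N$. The differential descends to $K_N$, where it acts on the coefficients by the isomorphisms of Lemma~\ref{lem::E}.

\begin{lemma}
\label{lem::lines}
$H_i(K_N)=0$ for all $i>0$.
\end{lemma}

\begin{proof}
Order the pins of $\Gamma$ along the first line, then along the second, and so on. Write $\sL$ at the first pin of each star, $\sR$ at its last pin, and $\sR\sL$ at each of its \emph{middle} pins. Let $\mathsf{inv}(\Gamma)$ be the number of pairs in the resulting word in which an $\sR$ stands somewhere before an $\sL$.

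Call a splitting \emph{leading} if $p$ is a middle pin, $I$ consists of the pins of $\sigma$ before $p$, and $J$ of those after $p$. A leading splitting does not change the word. We claim that every other splitting decreases $\mathsf{inv}$.

Suppose that both $I$ and $J$ contain pins before $p$. The later of $\min I$ and $\min J$ used to carry $\sR\sL$ and now carries $\sL$, while the pair $p',p''$ carries one more $\sR$ than $p$ did. So an $\sR$ has moved to the right, across at least one $\sL$. Symmetrically, if both $I$ and $J$ contain pins after $p$, then an $\sL$ has moved to the left, across at least one $\sR$. After these moves the letters collected at $p$ form a word $\sR^a\sL^b$. The actual word on $p',p''$ is a rearrangement of it, and no rearrangement increases $\mathsf{inv}$. No other letter changes.

If neither case occurs, then one of $I,J$ consists of the earlier pins and the other of the later ones. Either the splitting is leading, or it replaces $\sR\sL$ by $\sL\sR$. The claim follows.

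Filter $K_N$ by $\mathsf{inv}$, so that only leading splittings remain. Applying all of them to $\Gamma$ gives a chord diagram $\widehat\Gamma$, and the graded complex is a direct sum over $\widehat\Gamma$. Let $S$ be the set of pairs of consecutive pins on a line of $\widehat\Gamma$ that read $\sR,\sL$. Any subset of these pairs can be merged into middle pins. Indeed, the merged chords form chains that run forward in the order of the pins, so no chain closes up.

Thus the summand of $\widehat\Gamma$ is the total complex of a cube whose vertices are the subsets of $S$. By Lemma~\ref{lem::E}, all edges of the cube are isomorphisms. The summand is acyclic if $S\neq\emptyset$, and is concentrated in degree $0$ if $S=\emptyset$.
\end{proof}

\begin{remark}
The choice of leading term is modelled on earlier work. It is the analogue for diagrams of the chain basis in Lee's treatment~\cite{Lee} of the Yang--Baxter Lie algebras of~\cite{BEER}, and of the Gr\"obner basis in~\cite{Kh1}. For $N=0$ the surviving diagrams are an infinitesimal version of Chu's normal forms for flat virtual tangles~\cite{Chu}. On a circle there is no such order on the pins, and the argument breaks down.
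\end{remark}

\subsection{Attaching external pins}
Let $y_1,\dots,y_N$ be additional numbered pins, which lie off the lines. Let $M_N(\Gamma)$ be spanned by all the ways of attaching them to $\Gamma$. Each $y_i$ is either added to a star of $\Gamma$ or belongs to a new \emph{pendant} star. A pendant star has exactly one pin on the lines and at least one of the $y_i$.

An element of $M_N(\Gamma)$ is oriented by ordering the new pins. Its degree is $N$ minus the number of pendant stars. The differential consists of the splittings at a pin on a line in which at least one of the two new stars is pendant. So either a pendant star splits into two adjacent ones, or a star of $\Gamma$ emits a pendant star just before or just after one of its pins.

\begin{lemma}
\label{lem::attach}
The homology of $M_N(\Gamma)$ is $E(\Gamma)^{\otimes N}$, in degree $0$. The tensor $e_1\otimes\dots\otimes e_N$ is represented by joining each $y_i$ by a chord to a pin $z_i$ on the arc $e_i$, with the orientation $z_1\wedge y_1\wedge\dots\wedge z_N\wedge y_N$.
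\end{lemma}

\begin{proof}
Let $V$ be the span of the $y_i$. The pins added to a star of $\Gamma$ give an element of the exterior coalgebra $\Lambda V$. A sequence of pendant stars on an arc gives an element of the cobar construction $\Omega(\Lambda V)$, and splitting pendant stars is the cobar differential. Thus $M_N(\Gamma)$ is the part of
\[
\bigotimes_{\mathsf{stars}(\Gamma)}\Lambda V\ \otimes\bigotimes_{\mathsf{arcs}(\Gamma)}\Omega(\Lambda V)
\]
that is multilinear in the $y_i$.

Filter by the number of $y_i$ added to stars of $\Gamma$. By the Koszul duality between exterior and symmetric algebras, on the first page each $\Omega(\Lambda V)$ is replaced by $\mathrm{Sym}(V)$, in degree $0$. The next differential emits a single chord. If $o$ is the orientation of $\Gamma$ and $z$ is the new pin, then~\eqref{eq::d} sends $y\wedge o$ to $z\wedge y\wedge o$ when $z$ lies on $p^-$, and to $-z\wedge y\wedge o$ when $z$ lies on $p^+$.

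So the first page is the multilinear part of the Koszul complex of $\partial\otimes\mathrm{id}_V$. This is the complex
\[
\bigl(\Bbbk^{\mathsf{stars}(\Gamma)}\xrightarrow{\ \partial\ }\Bbbk^{\mathsf{arcs}(\Gamma)}\bigr)^{\otimes N}.
\]
It remains to recall that $\partial$ is injective.
\end{proof}

The space $E(\Gamma)$ is the first cohomology of the collapsed diagram relative to the ends of the lines. Coefficient systems of this kind also appear in Hochschild--Pirashvili homology, see~\cite{TW}.

\subsection{Opening the circles}

\begin{theorem}
\label{thm::anchored}
$H_i(\Xa(m,t))=0$ for all $i>0$ and all $m,t\geq0$.
\end{theorem}

\begin{proof}
We use induction on the number $w$ of circles, for all $m$ and $t$ at once. A subscript $w$ denotes the summand with $w$ circles.

\textbf{First}, we remove the marks. The complex $\Xa(m,t)_w$ is a direct sum over the ways in which the marks are arranged on lines and circles. Cutting at all marks identifies each summand with $\Xa(0,t+m)_{w'}$, where $w'$ is the number of circles that carry no mark. So it suffices to treat $m=0$. For $w=0$ this is Lemma~\ref{lem::lines} with $N=0$. Let $w>0$. The same cutting and the induction hypothesis give
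\begin{equation}
\label{eq::induction}
H_{>0}\bigl(\Xa(N,0)_w\bigr)=0\qquad\text{for all }N\geq1,
\end{equation}
because here all the marks lie on circles.

\textbf{Second}, we filter $\Xa(0,t)_w$. Define the \emph{core} of a diagram by keeping only the stars with at least two pins on lines, and erasing the circles together with the pins on them. As above, a star with exactly one pin on the lines is called pendant. There are four kinds of splittings:
\begin{enumerate}[label=(\alph*),itemsep=0pt,topsep=2pt]
\item at a pin on a line, with at least one new star pendant;
\item at a pin on a line, with neither new star pendant;
\item at a pin on a circle, with at least one new star lying entirely on circles;
\item at a pin on a circle, with both new stars having pins on lines.
\end{enumerate}
The weight of the core is $\sum(i_\sigma-1)$, summed over the stars $\sigma$ with $i_\sigma\geq1$ pins on lines. It is preserved by (a), (b) and (c), and decreased by (d). So it suffices to prove the vanishing for the associated graded complex, in which (d) is omitted.

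Filter that complex by the number of pins of the core plus the number of pins on circles. This number is preserved by (a), and is increased by exactly one by (b) and (c).

\textbf{Third}, we compute the spectral sequence of the second filtration. A splitting of kind (a) changes neither the core $\Gamma$, nor the circles, nor the stars lying entirely on circles. Let $N$ be the number of the other pins on circles. If we number these pins and regard them as marks, the circles form a diagram of type $(N,0)$. It is anchored if and only if the original diagram is; in particular $N\geq1$. Hence the zeroth page is
\[
\bigoplus_{N\geq1}\Bigl(\bigoplus_\Gamma\Gamma\otimes M_N(\Gamma)\otimes\Xa(N,0)_w\Bigr)_{\bS_N},
\]
with the differential of $M_N(\Gamma)$. By Lemma~\ref{lem::attach}, the first page is
\begin{equation}
\label{eq::page}
\bigoplus_{N\geq1}\bigl(K_N\otimes\Xa(N,0)_w\bigr)_{\bS_N}.
\end{equation}
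Its elements are represented by diagrams in which every star meeting both a line and a circle is a chord. A chord cannot be split. On such a diagram, therefore, (b) splits the stars of the core and (c) splits the stars lying entirely on circles. So the differential on~\eqref{eq::page} is that of the tensor product of complexes.

The first factor has homology only in degree $0$ by Lemma~\ref{lem::lines}, and the second by~\eqref{eq::induction}. Coinvariants are exact, so the second page is concentrated in degree $0$. This completes the induction.
\end{proof}

Together with Proposition~\ref{prp::dictionary}, this proves Theorem~\ref{thm::A}:

\begin{corollary}
\label{cor::main}
For $(m,n)\neq(0,0)$ the complex $\cQ^{\wh}(m,n)$ is a resolution of $(\LT)^{\wh}(m,n)$.
\end{corollary}

\section{Applications and examples}
\label{sec::applications}

\subsection{Hilbert series}
\label{sec::Hilbert}

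\begin{proof}[Proof of Theorem~\ref{thm::B}]
We compute the Euler characteristic of the complex of all graphs for $\cR$, not necessarily connected. Let $\Pi(N)$ be the span of the partitions of an $N$-element set without singletons. The graphs whose $r$-vertices have $N$ outputs in total span
\[
\bigl(W_{m,n}(N)\otimes\Pi(N)\otimes\mathsf{Sgn}_N\bigr)_{\bS_N}.
\]
Here $W_{m,n}(N)$ is spanned by the ways of arranging $N+m$ letters into $n$ numbered Lie words and a set of cyclic words. The degree of such a graph has the parity of $N$.

The $\bS$-module $\Lie$ has Frobenius characteristic $-\sum_j\frac{\mu(j)}j\log(1-p_j)$. A set of cyclic words is a permutation, with $\bS_N$ acting by conjugation, and the corresponding characteristic is $\prod_j(1-p_j)^{-1}$. Adding numbered letters replaces $p_1$ by $p_1+x$. Therefore
\begin{equation}
\label{eq::ch}
\sum_{m,n,N}\mathrm{ch}\,W_{m,n}(N)\,\frac{x^m}{m!}\frac{y^n}{n!}
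=(1-x-p_1)^{-1-y}\prod_{j\geq2}(1-p_j)^{-1-y\mu(j)/j}.
\end{equation}
A permutation of cycle type $\lambda$ has weight-graded trace $P_\lambda(q)$ on $\Pi(N)$. Its sign multiplied by $(-1)^N$ is $(-1)^{c_1+c_2+\dots}$. So the Euler characteristic is obtained from~\eqref{eq::ch} by replacing each $p_\lambda$ by $(-1)^{c_1+c_2+\dots}P_\lambda(q)$. The result is $\Xi(x,y;q)$.

Dividing by $\Xi(0,0;q)$ removes the closed components, and taking the logarithm selects the connected graphs. By Corollary~\ref{cor::main}, the Euler characteristics that remain are the required dimensions.
\end{proof}

\begin{example}
For operations without inputs, the series of Theorem~\ref{thm::B} begins with
\[
q\Bigl(2y+\frac{y^2}{2!}\Bigr)+q^2\Bigl(2y+3\,\frac{y^2}{2!}+2\,\frac{y^3}{3!}\Bigr)+\dots
\]
Write $r=\sum a_i\otimes b_i$. The two vectors of weight one are $\sum[a_i,b_i]$ and $\sum\mathrm{tr}(\ad_{a_i})\,b_i$. The last coefficient counts the three terms of the CYBE modulo that equation.
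\end{example}

\subsection{Graphs without legs}
\label{sec::scalars}
By Proposition~\ref{prp::dictionary} we may work with $\Xc$, where weight $k$ corresponds to genus $k+1$.

Call a circle with a single pin a \emph{tadpole}. It represents the modular character $\mathrm{tr}\,\ad$. The splittings at the pin of a tadpole cancel in pairs, since $(I,J)$ and $(J,I)$ give the same diagram with opposite orientations. Hence $d$ preserves the number $j$ of tadpoles. A diagram in which some star meets two tadpoles has an odd automorphism, and so it vanishes.

We define two operators on $\Xc$.
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item The operator $\iota$ is the sum, over all stars, of the diagrams obtained by adding to that star the pin $z$ of a new tadpole. The orientation $o$ becomes $z\wedge o$.
\item The operator $\kappa$ is the sum, over all tadpoles, of the diagrams obtained by erasing that tadpole. The orientation $z\wedge o$ becomes $o$, and the coefficient is $|\sigma|-2$, where $\sigma$ is the star containing $z$.
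\end{itemize}
Thus $\iota$ raises both the weight and the degree by one, and $\kappa$ lowers them by one.

\begin{lemma}
\label{lem::tadpole}
Both $\iota$ and $\kappa$ anticommute with $d$. On diagrams of weight $k$ with $j$ tadpoles, $\kappa\iota+\iota\kappa=k-j$.
\end{lemma}

\begin{proof}
The terms of $d\iota D$ with $I\neq\{z\}$ and $J\neq\{z\}$ cancel against $\iota dD$. In each remaining term, the new tadpole is joined by a chord to the arc $p^-$ or to the arc $p^+$, with opposite signs, where $p$ runs over all pins of $D$. In a closed diagram every arc occurs once as some $p^-$ and once as some $p^+$. So these terms cancel.

For $\kappa$, it suffices to consider the splittings of the star $\sigma$ that contains the erased pin $z$. A splitting $(I,J)$ of $\sigma\setminus z$ arises in $\kappa dD$ from $(I\cup z,J)$ with coefficient $|I|$, and from $(I,J\cup z)$ with coefficient $|J|$. The sum $|I|+|J|=|\sigma|-2$ is its coefficient in $d\kappa D$, where it has the opposite sign.

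In $(\kappa\iota+\iota\kappa)D$, the terms that involve two different stars cancel. A star that meets no tadpole contributes $(|\sigma|-1)D$, and a star that meets one contributes $(|\sigma|-2)D$. The total is $(k-j)D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::C}]
\textbf{First}, consider $\iota:H_0\to H_1$ in weight $k\geq2$. Since $\kappa$ vanishes in degree $0$, Lemma~\ref{lem::tadpole} shows that $\iota$ is injective on the summands with $j\neq k$.

If $j=k$, then every star is a chord with exactly one end on a tadpole. The only such connected diagram is a circle with $k$ tadpoles attached to it. Its automorphisms are even, so it is non-zero, and it is killed by $\iota$. This proves the first statement.

\textbf{Second}, let $Y_k\subset\Xc$ be the summand of weight $k$ with a single circle. On $Y_k$ we have $\kappa\iota=k$. So $\iota$ embeds the whole homology of $Y_k$ into the homology of positive degree in weight $k+1$, that is, in genus $g=k+2$. It remains to show that $\chi(Y_k)\geq(k-2)!/3$ for large $k$.

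The diagrams with $N$ pins form the $\mathbb Z/N$-coinvariants of the weight $k$ part of $\Pi(N)\otimes\mathsf{Sgn}_N$, where $N\leq2k$. We compute their dimensions by averaging traces. Let $a(N,k)$ be the number of partitions of $N$ points into $N-k$ blocks without singletons. The identity rotations contribute to $\chi(Y_k)$ the sum
\[
e_k:=\sum_N(-1)^N\frac{a(N,k)}N=-f'(0),\qquad\text{where }f(z):=\sum_Na(N,k)\binom zN .
\]
For large integers $z$, the value $f(z)$ is the number of all partitions of $z$ points into $z-k$ blocks. Hence
\[
f(z)=z(z-1)\cdots(z-k+1)\,[u^k]\Bigl(\frac{e^u-1}u\Bigr)^{z-k}
\]
as polynomials in $z$. Differentiate at $z=0$, replace $u$ by $-u$, and substitute $v=1-e^{-u}$ in the residue:
\[
\frac{e_k}{(k-1)!}=[u^k]\Bigl(\frac u{1-e^{-u}}\Bigr)^k=[v^k]\frac{-v}{(1-v)\log(1-v)}=[v^k]\int_0^1(1-v)^{-s}\,ds.
\]
Consequently,
\[
e_k=\frac1k\int_0^1s(s+1)\cdots(s+k-1)\,ds\ \geq\ \frac{(k-1)!}{2k}.
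\]

\textbf{Third}, we bound the contribution of the other rotations. A partition fixed by a non-trivial rotation is fixed by a power of it of prime order $b$. It induces a partition of the $N/b\leq k$ orbits of this power. Over a block consisting of $c$ orbits there lies either one star with $bc$ pins, or $b$ stars with $c$ pins each. In both cases the weight is at least $b(c-1)$. So at most $k/2$ orbits are not the first in their block.

The partition is determined by the following data: the set of first orbits; the alternative that occurs for each block; and, for a fixed pin of every other orbit, a pin of a first orbit in the same star. This leaves at most $4^k(2k)^{k/2}$ possibilities. Therefore
\[
|\chi(Y_k)-e_k|\leq2k\cdot4^k(2k)^{k/2}=o\bigl((k-2)!\bigr),
\]
and the theorem follows.
\end{proof}

\begin{example}
In weight two, $\Xc$ has four non-zero chord diagrams: a circle with two parallel chords, a circle with a chord and a tadpole, a circle with two tadpoles, and two circles joined by two chords. The only non-zero diagram of degree one is a star with three pins on a single circle, and its differential is $\pm3$ times the first chord diagram. So $H_0$ has dimension three and $H_1=0$ in genus three, while $\dim H_1\geq2$ in genus four.
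\end{example}

\subsection{Matrix solutions of the Yang--Baxter equation}
\label{sec::matrices}
Let $\YB$ be the quadratic dioperad whose representations are the skew-symmetric solutions $r\in\End(V)^{\otimes2}$ of the CYBE. It has one generator, of biarity $(2,2)$. Let $\YB_\infty$ be the quasi-free dioperad generated by $r_n\in\Lambda^n\End(V)$, $n\geq2$, with the differential (Q3).

Follow the indices of $V$ through the vertices of a graph. The graph decomposes into strands, and each strand is either a circle or a line from an input to an output. Hence $\YB_\infty^{\wh}(t,t)$ is the connected part of $X(0,t)\otimes\Bbbk[\bS_t]$, where the permutation records where the lines end. Theorem~\ref{thm::anchored} now gives the following.

\begin{corollary}
For every $t\geq1$, the projection $\YB_\infty^{\wh}(t,t)\to\YB^{\wh}(t,t)$ is a quasi-isomorphism.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm::D}]
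Let $V=\Bbbk^N$. The algebra $A_N$ is the free graded commutative algebra on the matrix entries of the $r_n$, with the degrees, weights and differential used above. Fix $k\leq N/4$ and put $t=2k$.

Every irreducible representation of $GL_N$ that occurs in weight at most $k$ is a summand of the self-dual representation $\End(V)^{\otimes t}$. So it suffices to check the statement after tensoring with $\End(V)^{\otimes t}$ and taking invariants.

Recall that $(\End(V)^{\otimes s})^{GL_N}=\Bbbk[\bS_s]$ for $s\leq N$, see~\cite{Pr}. A diagram of weight at most $k$ has at most $2k$ pins, and $2k+t\leq N$. Using~\eqref{eq::factor}, in these weights we obtain
\[
\bigl(A_N\otimes\End(V)^{\otimes t}\bigr)^{GL_N}=X(0,t)\otimes\Bbbk[\bS_t]=A_N^{GL_N}\otimes\Xa(0,t)\otimes\Bbbk[\bS_t].
\]
By Theorem~\ref{thm::anchored}, the homology of this complex is $H_\bullet(A_N)^{GL_N}\otimes B$, where the space $B:=H_0(\Xa(0,t))\otimes\Bbbk[\bS_t]$ lies in degree $0$. The degree $0$ part of this equality reads
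\[
\bigl(\cO_N\otimes\End(V)^{\otimes t}\bigr)^{GL_N}=\cO_N^{GL_N}\otimes B.
\]
Thus both sides of the multiplication map become $H_\bullet(A_N)^{GL_N}\otimes B$, and the map becomes the identity.
\end{proof}

\end{document}
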